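# Connected quandles of order p⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p>3$ we classify the connected quandles of order $p^4$ and determine their exact number. This extends the classification in order $p^3$ due to Bianco and Bonatto. We also count the latin quandles and the Bruck loops of order $p^4$.

## 1. Introduction

A *quandle* is a set with an idempotent binary operation whose left translations $L_a$ are automorphisms. It is *connected* if its displacement group $\operatorname{Dis}(Q)=\langle L_aL_b^{-1}\rangle$ is transitive. It is *latin* if its right translations are bijective.

**Known results.**

- Connected quandles of order $p$ are affine (Etingof, Guralnick and Soloviev [EGS]). So are those of order $p^2$ (Graña [Gr]).
- Hou [Ho] classified the affine quandles of order up to $p^4$. Of those of order $p^4$, exactly $5p^4-9p^3+p^2-2p+1$ are connected.
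- Bianco and Bonatto [BB] classified the non-affine connected quandles and the Bruck loops of order $p^3$, for $p>3$. Bonatto [Bo] later determined the simply connected quandles of that order.
- By computer, all connected quandles of order at most 47 are known [HSV], as are the 72 Bruck loops of order 81 [SV].

To my knowledge, the connected quandles of order $p^4$ have not been classified for any odd prime.

**New results.** Throughout, $p\ge5$ and $k=\mathbb F_p$. For $m=3,4$, put $\epsilon_m=2$ if $p\equiv1\pmod m$, and $\epsilon_m=0$ otherwise.

If $Q$ is connected of order $p^n$, then $G=\operatorname{Dis}(Q)$ is a $p$-group. Let $G=\gamma_1>\dots>\gamma_{c+1}=1$ be its lower central series. The *shape* of $Q$ is $(n_1,\dots,n_c)$, where $p^{n_i}$ is the ratio of the orbit lengths of $\gamma_i$ and $\gamma_{i+1}$.

**Theorem 1.** *The non-affine connected quandles of order $p^4$ are exactly those constructed in Sections 3–8, with exactly the isomorphisms described there. The numbers of isomorphism classes are as follows.*

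| Shape | Number |
|---|---|
| $(3,1)$ | $3p^3-6p^2-2p+1$ |
| $(2,1,1)$ | $4p^2-2p$ |
| $(3,0,1)$ | $2p^4+11p^3+40p^2+52p+16+\epsilon_3(5p+7)+\epsilon_4(p+1)$ |
| $(2,0,2)$ | $3p^4+4p^3+7p^2+11p+6$ |
| $(2,1,0,1)$ | $p^2-p-6+\epsilon_3(3p^2+16p+19)+\epsilon_4(4p+5)$ |
| $(2,0,1,1)$ | $2p-1+\epsilon_3(3p^2+9p+10)$ |
| $(2,0,1,0,1)$ | $2p^3+13p^2+20p+21+\epsilon_3(2p+2)+\epsilon_4(2p^2+7p+6)$ |

*Including the affine ones, the number of connected quandles of order $p^4$ is*
$$10p^4+11p^3+60p^2+78p+38+\epsilon_3(6p^2+32p+38)+\epsilon_4(2p^2+12p+12).$$

For example, there are 9797 of order $5^4$ and 32419 of order $7^4$.

**Corollary 2.**

1. *Exactly $3p^2+5p+5+\epsilon_3$ of these quandles are not latin.*
2. *There are exactly $6p+62+5\epsilon_3+3\epsilon_4$ Bruck loops of order $p^4$.*
3. *The largest order of the displacement group of a connected quandle of order $p^4$ is $p^7$. It is attained by latin quandles.*

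As in [BB], the primes 2 and 3 are not treated. The passage to Lie rings is borrowed from the classification of $p$-groups [NOV]. The involutory case is an arithmetic analogue of the classification of four-dimensional nilpotent Lie triple systems over algebraically closed fields [ABCF].

## 2. Reduction to seven shapes

A *triple* $(G,H,f)$ consists of:

- a finite $p$-group $G$;
- an automorphism $f$ with no nontrivial fixed point on $A=G/G'$;
- a subgroup $H\le C_G(f)$ with $H\cap Z(G)=1$.

It defines a quandle on $G/H$ by $aH*bH=af(a^{-1}b)H$.

Every connected quandle $Q$ has this coset form, with $G=\operatorname{Dis}(Q)$, $H=G_a$ and $f$ conjugation by $L_a$ [HSV, Theorem 4.1]. If $|Q|$ is a power of $p$, then so is $|G|$ ([Bi, Corollary 5.2]; see [BB, Section 4]).

For a $p$-group, the condition on $A$ is equivalent to $[G,f]=G$. The condition $H\cap Z(G)=1$ says that $G$ acts faithfully on $G/H$. The displacement group of a coset quandle consists of the left translations by $[G,f]$, so the triple can be recovered from its quandle.

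Thus **isomorphism classes of connected quandles of order $p^n$ correspond bijectively to isomorphism classes of triples with $|G:H|=p^n$**. The affine ones are those with $G$ abelian.

**Lemma 3.** *A non-affine connected quandle of order $p^4$ has one of the seven shapes in Theorem 1.*

*Proof.* Let $\Gamma_i=\gamma_i/\gamma_{i+1}$, and let $H_i$ be the image of $H\cap\gamma_i$ in $\Gamma_i$. Then $p^{n_i}=|\Gamma_i:H_i|$ and $\sum n_i=4$. Also $H_1=0$ and $H_c=0$, so $n_1\ge2$ and $n_c\ge1$.

Suppose $n_i=0$, so that $f$ is trivial on $\Gamma_i$. Since $\Gamma_{i+1}$ is a quotient of $\Gamma_i\otimes A$, the map $f-1$ is bijective on it. Hence $H_{i+1}=0$ and $n_{i+1}>0$.

This leaves the seven shapes and $(2,2)$. The last is impossible, because $n_1=2$ forces $A\cong k^2$ and $|\Gamma_2|=p$. ∎

**Lie rings and weights.** Put $Z=\gamma_c$. When $|Z|=p$, the letter $z$ denotes a generator. Write $f=su=us$, where $s$ has order prime to $p$ and $u$ has $p$-power order. Put $N=u-1$.

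For $c\le4$ we use the Lazard correspondence. It identifies $p$-groups of class less than $p$ with nilpotent Lie rings of the same order and class, and it preserves homomorphisms, subobjects and lower central series [Kh, Chapter 10]. We write $L$ for the Lie ring of $G$. Brackets between listed generators are zero unless stated otherwise.

"Module" means $\mathbb Z[f^{\pm1}]$-module. For $\lambda\in k^*$, let $L_\lambda$ be the generalized $\lambda$-eigenspace of $f$. Its elements have *weight* $\lambda$, and $s$ acts on them by the Teichmüller lift of $\lambda$. We have
$$[L_\lambda,L_\mu]\subseteq L_{\lambda\mu},\qquad H\subseteq L_1,\qquad L=L_1\oplus M,\quad\text{where } M=(s-1)L.$$

Each $L_\lambda$ is a module over the regular local ring $R=\mathbb Z_p[[N]]$, whose maximal ideal is $\mathfrak m=(p,N)$. Write $k_\lambda$ for the simple module of weight $\lambda$. There are $p+1$ cyclic $R$-modules of length two. They are $R/(\ell,\mathfrak m^2)$, where $\ell=p$ or $\ell=N+ip$ with $0\le i<p$.

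An extension of a finite $R$-module $V$ by $kz$ is specified by giving arbitrary values in $kz$ to a minimal set of relations of $V$. The Koszul complex gives
$$\dim\operatorname{Ext}^1_R(V,k)=\dim V/\mathfrak mV+\dim\operatorname{soc}V.\tag{1}$$
If $V$ is cyclic or dual to a cyclic module, its automorphisms are multiplications by units of $R$. They therefore act on this space by scalars.

**Counting notation.** Put
$$d_m=\gcd(m,p-1),\qquad o_m=1+d_m(p+1),\qquad j=[k^*:\pm k^{*2}]=d_4/2.$$
Thus $o_m$ is the number of vectors in $k^2$ up to multiplication by nonzero $m$-th powers. We have $o_1=p+2$, $o_2=2p+3$, $d_3=1+\epsilon_3$ and $d_4=2+\epsilon_4$. A pair of vectors spanning a line is described by its ratio, which takes $p+1$ values, and one nonzero vector.

## 3. Shape (3,1)

Here $H=0$ and $L'=Z$ has order $p$. The bracket is an alternating form on $A$, with a radical $K$ of order $p$. Put $W=A/K\cong k^2$, so that $Z\cong\Lambda^2W$.

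There are $p^2-p-1$ choices for $W$, namely the conjugacy classes in $GL_2(k)$ without eigenvalue 1. Of these, $p$ have determinant 1. The determinant of $f$ on $W$ is never one of its eigenvalues.

Suppose $Z$ is not a direct summand of the module $L$. Then $K\cong Z$, so $\det(f|_W)\ne1$. Moreover $L=W\oplus C$, with $C$ cyclic of length two and socle $Z$. The bracket is unique up to rescaling $C$. This gives $(p^2-2p-1)(p+1)$ classes.

Otherwise $L=A\oplus Z$. It is determined by an arbitrary extension $0\to k_\nu\to A\to W\to0$ with $\nu\ne1$, taken up to automorphisms of both ends. For each of the $p-2$ values of $\nu$, the possibilities are:

| Extension | Classes |
|---|---|
| split | $p^2-p-1$ |
| nonsplit, $W=k_\nu\oplus k_\mu$ with $\mu\ne1,\nu$ | $(p-3)(p+1)$ |
| nonsplit, $W$ a Jordan block of weight $\nu$ | $p+1$ |
| nonsplit, $W=k_\nu^2$ | $p+2$ |

The two middle rows follow from (1). The last row counts nonzero $2\times2$ matrices up to row operations. The total for this shape is
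$$(p^2-2p-1)(p+1)+(p-2)(2p^2-p-1)=3p^3-6p^2-2p+1.$$

## 4. Shape (2,1,1)

Here $H=0$, and $L$ has order $p^4$ and class 3. The centralizer of $L'$ is invariant and has index $p$. Choose generators $x,y$ of weights $\lambda,\mu\ne1$, with $y$ in this centralizer. Put $h=[x,y]$ and $z=[x,h]$. Their weights are $\lambda\mu$ and $\lambda^2\mu$.

The elements $px,py\in L'$ commute with $x$, since $[x,py]=[px,y]=0$. So they lie in $Z$, and
$$px=\pi z,\quad Nx=by+\delta z,\qquad py=\pi'z,\quad Ny=\delta'z.$$
Here and later we write
$$X=(\pi,\delta),\qquad Y=(\pi',\delta')$$
for the $z$-coefficients of $(px,Nx)$ and $(py,Ny)$.

By weights, $b=0$ unless $\lambda=\mu$, while $X=0$ unless $\lambda\mu=1$, and $Y=0$ unless $\lambda=-1$. The map $u$ fixes $h$ and $z$. It preserves the relations exactly when $b\pi'=0$.

The changes of generators act as follows, whenever the weights allow them:

- $(x,y)\mapsto(\alpha x,\beta y)$ multiplies $b,X,Y$ by $\alpha/\beta$, $(\alpha\beta)^{-1}$, $\alpha^{-2}$ respectively.
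- $x\mapsto x+ry+r'z$ replaces $X$ by $X+rY$.
- $y\mapsto y+tz$ replaces $\delta$ by $\delta-bt$.

If $\lambda\mu=1$ and $\lambda\ne-1$, there are $o_1$ classes.

Let $\lambda=\mu=-1$. The case $b=0$ gives $o_1$ classes with $Y=0$ and $4(p+1)$ with $Y\ne0$. If $b\neq0$, normalize $b=1$ and $\delta=0$. Then $(\pi,\delta')$ is determined up to squares, giving $o_2$ classes. These weights therefore give $7p+9$ classes.

Altogether, $\lambda\mu=1$ gives $(p-3)o_1+7p+9=p^2+6p+3$ classes.

If $\lambda\mu\ne1$, at most one of $b,Y$ is nonzero. The number of classes is
$$(p-2)(p-3)+(p-3)+2(p+1)(p-3).$$
The total for this shape is $4p^2-2p$.

Taking $H=kh$ in the case $\lambda\mu=1$ gives exactly the quandles of order $p^3$ and shape $(2,0,1)$. Their number, $p^2+6p+3$, agrees with [BB].

## 5. Shape (3,0,1)

Here $H=L_1$, $M/Z=A$, and $Z\cong k_\lambda$ with $\lambda\ne1$. For $a,b,c\in M$, let $\psi(a,b)$ be the $Z$-component of $[a,b]\in H\oplus Z$, and put $\tau(a,b,c)=[[a,b],c]$.

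Both maps descend to $A$. The map $\psi$ is alternating and $f$-equivariant. The map $\tau$ is nonzero, alternating in its first two arguments, and satisfies
$$\sum_{\rm cyclic}\tau(a,b,c)=0,\quad \tau(fa,fb,c)=\tau(a,b,c),\quad \tau(a,b,fc)=\lambda\tau(a,b,c).\tag{2}$$

Since $H\cap Z(L)=0$, the map $h\mapsto[h,\cdot]$ identifies $H$ with the span of the maps $\tau(a,b,\cdot)$ in $\operatorname{Hom}(A,Z)$. Conversely, this description builds a triple from any such data. So we must classify the quadruples $(M,Z,\psi,\tau)$.

Suppose $\tau(a,b,c)\ne0$ for eigenvectors of $s$ in $\bar k\otimes A$. By (2), $c$ has weight $\lambda$, and $a,b$ have inverse weights. By the cyclic identity, one of $a,b$ also has weight $\lambda$. Hence the composition factors of $A$ are $k_\lambda,k_{1/\lambda},k_\nu$, for some $\nu\ne1$. By weights, $\psi=0$ unless $\nu=\lambda^2$.

### 5.1. The case $(\lambda,\nu)\ne(-1,-1)$

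**(i) $\nu\ne\lambda^{\pm1}$.** If $\psi=0$, the quandle is the product of one of shape $(2,0,1)$ with the affine quandle on $k_\nu$. Section 4 gives $(p-3)(p-4)o_1+(p-3)(7p+9)$ classes.

If $\psi\ne0$, then $\nu=\lambda^2$, $\lambda^2\ne1$ and $\lambda^3\neq1$. Rescaling $k_\nu$ normalizes $\psi$. This gives $(p-3-\epsilon_3)o_1$ further classes.

**(ii) $\nu=\lambda\ne-1$.** Let $y$ span $A_{1/\lambda}$. By (2), $\tau$ amounts to a nonzero symmetric form $B=\tau(y,\cdot,\cdot)$ on $A_\lambda/\mathfrak mA_\lambda$. Rescaling $y$ rescales $B$ and changes nothing else.

If $A_\lambda$ is cyclic, (1) gives $(p+1)o_1$ classes.

If $A_\lambda=k_\lambda^2$, multiplication by $p$ and by $N$ gives two vectors in $U=\operatorname{Hom}(A_\lambda,Z)$. We need the $GL(U)$-orbits on $\mathbb P(S^2U)\times U^2$.

- For the zero pair there are three orbits: $B$ is degenerate, split or anisotropic.
- For a pair spanning a line there are five orbits per ratio. The first two types of $B$ each divide in two, according to whether that line is a factor of $B$.
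- For independent pairs there are $p^2+p+1$ orbits.

Case (ii) therefore contributes $(p-3)(2p^2+9p+11)$.

**(iii) $\nu=\lambda^{-1}\ne-1$.** Let $x$ span $A_\lambda$. Now $\tau$ amounts to a nonzero linear form $\tau(\cdot,x,x)$ on $A_\nu/\mathfrak mA_\nu$. There are $p+2$ modules $A_\nu$, and on each the form is unique up to automorphism.

Choose $y\in M_\nu$ with $z=\tau(y,x,x)\neq0$. Rescaling $x,y$ by $\alpha,\beta$ multiplies $X$ by $(\alpha\beta)^{-1}$. Thus $\psi=0$ gives $(p-3)(p+2)o_1$ classes.

If $\psi\ne0$, then $\lambda^3=1$ and $pA_\nu=0$. Define $y'$ by $\tau(y',x,x)=0$ and $\psi(y,y')=z$. Then $Ny=by'$, and rescaling multiplies $b$ by $\beta/\alpha^2$. The cases $b=0$ and $b=1$ give $\epsilon_3(o_1+o_3)=\epsilon_3(4p+6)$ classes.

The sum of (i)–(iii) is
$$4p^3+7p^2-39p-54+\epsilon_3(3p+4).\tag{3}$$

### 5.2. The case $\lambda=\nu=-1$ and $\mathfrak mA\ne0$

Here $\psi=0$. We first describe the possible maps $\tau$.

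If $|H|=p$, then $\tau(a,b,c)=\omega(a,b)\phi(c)$, with $\omega$ alternating and $\phi$ linear. Put $K=\operatorname{rad}\omega$ and $B=\ker\phi$. By (2), such maps $\tau$, up to scalars, correspond exactly to flags of submodules
$$pA\subseteq K\subset B\subset A,\qquad |K|=p,\quad|B|=p^2.$$

If $|H|>p$, then $pA=0$. Whenever $pA=0$, we can write
$$\tau(a,b,c)=\det(a,b,Tc)\,z,\qquad T\in\operatorname{End}(A).\tag{4}$$
Then (2) says that $\operatorname{tr}T=0$ and $NT=TN=0$. Also $|H|=p^{\operatorname{rank}T}$.

Next we list the modules $A$. A cyclic module of length three is uniserial or is $R/\mathfrak m^2$. If $A$ needs two generators, then $p$ and $N$ induce two linear forms $A/\mathfrak mA\to\mathfrak mA$. If these are independent, $A$ is the dual of $R/\mathfrak m^2$. Otherwise $A=R/(\ell,\mathfrak m^2)\oplus k$.

**Indecomposable $A$.** An automorphism multiplies the extension class of $M$ by a scalar $\alpha$ and multiplies $\tau$ by $\alpha^3$. Once $\tau$ is normalized by the choice of $z$, the extension class is determined up to squares. Only $|H|=p$ occurs, and the possibilities are:

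| $A$ | Flags | $\dim\operatorname{Ext}^1$ | Classes |
|---|---|---|---|
| $R/(p-cN^2,N^3)$, $c\in k$ | 1 | 2 | $p\,o_2$ |
| $R/\mathfrak m^2$ | 1 | 3 | $2p^2+2p+3$ |
| dual of $R/\mathfrak m^2$ | $p+1$ | 3 | $(p+1)(2p^2+2p+3)$ |

The other uniserial modules have $|pA|=p^2$ and admit no flag.

**Decomposable $A=Ra\oplus kb$.** Write $\mathfrak m=(\ell,m)$, where $m=N$ if $\ell=p$, and $m=p$ otherwise. The extension $M$ is given by four free parameters:
$$(\ell a,\ m^2a,\ \ell b,\ mb)=(t_1,t_2,t_3,t_4)z.$$
The general change of generators is
$$a'=\alpha a+\rho b+\rho'ma,\qquad b'=\beta b+\sigma ma,\qquad z'=\zeta z.$$
It gives
$$t'=\zeta^{-1}(\alpha t_1+\rho t_3,\ \alpha t_2,\ \beta t_3,\ \beta t_4+\sigma t_2).\tag{5}$$

Up to automorphisms there are three kinds of flag.

- **$K=\langle ma\rangle$, $B=\operatorname{soc}A$.** Take $z=\tau(a,b,a)$, so $\zeta=\alpha^2\beta$. Normalize $t_1t_3=t_2t_4=0$. Then $(t_1,t_2)$ is determined up to scalars and, independently, $(t_3,t_4)$ up to squares. This gives $o_2+(p+1)+4=3p+8$ classes for each $\ell$.
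- **$K=\langle ma\rangle$, $B=Ra$.** Take $z=\tau(a,b,b)$, so $\rho=0$ and $\zeta=\alpha\beta^2$. The case $t_2=0$ gives $3o_1$ classes. If $t_2\ne0$, normalize $t_4=0$, which gives $4p$ classes. The total is $7p+6$ for each $\ell$.
- **$K=\langle b\rangle$, $B=\operatorname{soc}A$.** This requires $\ell=p$. Take $z=\tau(a,ma,a)$, so $\sigma=0$ and $\zeta=\alpha^3$. The case $t_3=0$ gives $2o_2$ classes. If $t_3\ne0$, normalize $t_1=0$, which gives $3p$ classes. The total is $7p+6$.

It remains to treat $|H|>p$. Then $\ell=p$, $\ker T=\operatorname{im}N$ and $\operatorname{im}T=\ker N$. Since $\operatorname{tr}T=0$, the only possibly nonzero values of $\tau$ on basis vectors, up to skew symmetry, are
$$\tau(a,ma,a)=z,\qquad\tau(a,b,b)=qz\ \ (q\ne0),\qquad\tau(a,b,a).$$

Use $\sigma$ to make the last value zero. Use $\beta$ to make $q$ equal to 1 or a fixed nonsquare. The remaining changes have $\beta=\pm\alpha$, $\sigma=\mp q\rho$ and $\zeta=\alpha^3$. So (5) becomes
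$$t'=c\,\bigl(t_1+rt_3,\ t_2,\ \pm t_3,\ \pm(t_4-qrt_2)\bigr),\qquad c\in k^{*2},\ r\in k.$$

If $(t_2,t_3)\ne0$, the orbit is determined by $(t_2,t_3,qt_1t_2+t_3t_4)$, up to the factors $(c,\pm c,c^2)$. This gives $p(p-1)+2p+jp$ orbits. If $t_2=t_3=0$, there are $1+2+j+(p-1)$ orbits. The two values of $q$ together give $2p^2+6p+6+\epsilon_4(p+1)$ classes.

The total for Section 5.2 is
$$2p^3+20p^2+47p+32+\epsilon_4(p+1).\tag{6}$$

### 5.3. The case $\lambda=\nu=-1$ and $\mathfrak mA=0$

Put $U=\operatorname{Hom}(A,Z)\cong k^3$. The module $M$ is given by the vectors $\varphi_1,\varphi_2\in U$ induced by $p$ and $N$. By (4), $\tau$ is an arbitrary nonzero element of
$$\mathfrak{sl}(A)\otimes\Lambda^3A^*\otimes Z\ \cong\ \mathfrak{sl}(U)\otimes\Lambda^3U\otimes Z^{\otimes(-2)}.$$
We therefore need the orbits of $(T,\varphi_1,\varphi_2)$, with $0\ne T\in\mathfrak{sl}(U)$, under
$$(T,\varphi_i)\mapsto(\theta gTg^{-1},g\varphi_i),\qquad g\in GL(U),\quad\theta\det g\in k^{*2}.\tag{7}$$

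**The zero pair.** Using scalar matrices $g$, we see that $T$ is determined up to similarity and scalars. The cyclic matrices correspond to the polynomials $t^3+at+b$, up to $(a,b)\mapsto(\theta^2a,\theta^3b)$. There are $p+2+d_3$ such classes. The noncyclic classes are $\operatorname{diag}(1,1,-2)$ and the nilpotent of rank one. The total is
$$r_0=p+5+\epsilon_3.$$

**Pairs spanning a line.** For each ratio we classify the pairs $(T,\varphi)$ with $\varphi\ne0$. First drop the square condition in (7). An orbit of this larger group is the union of two orbits of (7) exactly when $\theta\det g$ is a square throughout its stabilizer. Call such an orbit *double*, and call the others *single*.

An orbit is single if there is a $T$-invariant decomposition $U=U'\oplus U''$ with $\varphi\in U'$ and $U''$ irreducible. Indeed, the centralizer of $T$ on $U''$ realizes every determinant.

Put $U_0=k[T]\varphi$.

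- **$\dim U_0=3$.** There are $p+2+d_3$ orbits, as above. A stabilizing element multiplies $T^i\varphi$ by $\theta^{-i}$. Thus $\theta\det g=\theta^{-2}$, and all these orbits are double.
- **$\dim U_0=2$.** There are $p+3$ characteristic polynomials $t^2-at+b$ of $T|_{U_0}$, up to scaling. Each gives one single orbit in which $U_0$ has an invariant complement. The third eigenvalue is $-a$, so a complement can fail to exist only if $2a^2+b=0$. For $(a,b)=(1,-2)$ the stabilizer is unipotent, giving one double orbit. For $(a,b)=(0,0)$ it has $\det g=1$ and arbitrary $\theta$, giving one single orbit. The contribution is $p+6$.
- **$T\varphi=\varphi$ after scaling.** Now $\theta=1$. If there is an invariant complement, $T$ acts on it by one of the $p+1$ similarity classes of trace $-1$. Only the Jordan block gives a double orbit. Without a complement, $T=J_2(1)\oplus(-2)$, which gives a single orbit. The contribution is $p+3$.
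- **$T\varphi=0$.** There are three single orbits: two with $T$ semisimple, and one with $\operatorname{im}T=k\varphi$. There are two more orbits: $T$ nilpotent of rank one with $\varphi\notin\operatorname{im}T$, and $T$ regular nilpotent. In these a stabilizing $g$ has eigenvalues $1,\gamma,\gamma/\theta$ and $1,\theta,\theta^2$ respectively, so both are double. The contribution is 7.

The total for each ratio is
$$r_1=4p+22+2\epsilon_3.$$

**Independent pairs.** Take $\varphi_i=e_i$, and write in block form
$$T=\begin{pmatrix}S&b\\ r&-\operatorname{tr}S\end{pmatrix},\qquad g=\begin{pmatrix}I&q\\0&d\end{pmatrix}.$$
The elements with $q=0$ act by
$$(S,b,r)\mapsto(\theta S,\ cb,\ \theta^2c^{-1}r),\qquad\theta\in k^*,\ c\in k^{*2}.$$
The unipotent elements fix $r$ and send $S$ to $S+qr$. When $r=0$, they send $b$ to $b-S'q$, where $S'=S+(\operatorname{tr}S)I$.

Suppose $r\ne0$. A unique $q$ kills the column of $S$ corresponding to the first nonzero entry of $r$. Normalize $r$ modulo squares, in one of $2(p+1)$ ways; this forces $c=\theta^2$. The remaining column and $b$ are then scaled by $\theta$ and $\theta^2$. This gives $2(p+1)\bigl((p+1)p^2+o_2\bigr)$ orbits.

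Suppose $r=0$. Since $p\ne3$, the matrix $S'$ is arbitrary. The orbit is determined by $S'$ up to scalars and by $b\in\operatorname{coker}S'$ up to squares. Ranks 2, 1 and 0 of $S'$ give $p^3-p$, $3(p+1)^2$ and $2(p+1)$ orbits with $T\ne0$.

So independent pairs give $r_2=2p^4+5p^3+9p^2+17p+11$ orbits, and
$$r_0+(p+1)r_1+r_2=2p^4+5p^3+13p^2+44p+38+\epsilon_3(2p+3).\tag{8}$$
Adding (3), (6) and (8) gives the entry in Theorem 1.

## 6. Shape (2,0,2)

Here $A\cong k^2$, $\det(f|_A)=1$ and $H=L_1$. Since $f$ is trivial on $\Lambda^2A$, we have $[M,M]=H$. The bracket identifies $H$ with $\Lambda^2A$, and $Z$ with $\Lambda^2A\otimes A$.

Conversely, every module extension $M$ of $A$ by $\Lambda^2A\otimes A$ gives a triple. The Jacobi identity holds because $\Lambda^3A=0$. So we need the $\operatorname{Aut}(A)$-orbits on $\operatorname{Ext}^1(A,\Lambda^2A\otimes A)$.

**Cyclic $A$.** Write $A=\mathbb Z[f^{\pm1}]/(p,f^2-af+1)$ with $a\ne2$ in $k$. An extension is given by arbitrary values in $Z$ of the two relations. So the Ext group is $k^4$, and an automorphism $g$ acts on it by the scalar $\det g$.

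For the $p-2$ values $a\ne\pm2$, every determinant occurs. Each such value gives $p^3+p^2+p+2$ classes. For $a=-2$ exactly the squares occur, giving $2p^3+2p^2+2p+3$ classes.

**$f|_A=-1$.** Now $p$ and $N$ give two arbitrary elements of
$$\operatorname{Hom}(A,\Lambda^2A\otimes A)\cong S^2A\oplus\Lambda^2A.$$
Write them as $(S_i,a_i)$ for $i=1,2$. A class consists of a $GL_2(k)$-orbit of $(S_1,S_2)$, together with $(a_1,a_2)$ modulo the determinants of its stabilizer.

- If $S_1=S_2=0$, there are $o_1$ classes.
- If the $S_i$ span a line, each ratio gives two degenerate and two nondegenerate congruence classes. The determinant groups are $k^*$ and $\{\pm1\}$ respectively. This gives $(p+1)(2o_1+p^2+1)$ classes.
- Suppose the $S_i$ span a plane. An element $g\ne\pm1$ fixing a plane of $S^2A$ pointwise has eigenvalues $1,-1$, and the plane is spanned by the squares of its eigenvectors. So for $p(p+1)/2$ planes the stabilizer has order 4 and determinants $\pm1$. For the other $(p^2+p+2)/2$ planes it is $\{\pm1\}$. Each plane has $|GL_2(k)|$ ordered bases, so there are $2p(p+1)$ and $p^2+p+2$ orbits of pairs respectively. This gives $p(p+1)(p^2+1)+p^2(p^2+p+2)$ classes.

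Thus $f|_A=-1$ gives $2p^4+3p^3+6p^2+9p+7$ classes. The total for this shape is $3p^4+4p^3+7p^2+11p+6$.

## 7. Class four

### 7.1. Shape (2,1,0,1)

Here $f$ is trivial on $\Gamma_3$, which is a nonzero quotient of $\Lambda^2A\otimes A$. So there are generators $x,y$ of weights $\lambda,\lambda^{-2}$, with $\lambda\ne\pm1$. Put $v=[x,y]$.

**The case $\lambda^3\ne1$.** The elements $x,y,v$, $h=[x,v]$ and $z=[x,h]$ have weights $\lambda,\lambda^{-2},\lambda^{-1},1,\lambda$. We have $[y,v]\in Z$, so the Jacobi identity gives $[y,h]=0$. Hence these five elements span $L$, and $H=kh$.

The free parameters are $X$ and the scalar $\kappa$ in $[y,v]=\kappa z$. By weights, $\kappa=0$ unless $\lambda^2=-1$. Rescaling $x,y$ by $\alpha,\beta$ multiplies $X$ by $(\alpha^2\beta)^{-1}$ and $\kappa$ by $\beta/\alpha^2$. Adding a multiple of $z$ to $x$ changes nothing. This gives
$$(p-3-\epsilon_3)o_1+\epsilon_4(4p+5)$$
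classes.

**The case $\lambda^3=1$.** Now $L=L_\lambda\oplus kv\oplus H$ and $L_\lambda/Z=A$. Put $B(a,b)=[a,[b,v]]$ for $a,b\in A$. The Jacobi identity says exactly that $B$ is symmetric.

The condition $H\cap Z(L)=0$ identifies $H$ with $A/\operatorname{rad}B$. The map $f$ fixes $H$ exactly when $NA\subseteq\operatorname{rad}B$. Conversely, any such $L_\lambda$ and $B\neq0$ give a triple.

If $NA\ne0$, choose $y=Nx$ and $z=B(x,x)$. Then $py=0$. The pair of $z$-coefficients of $(px,Ny)$ is arbitrary and is determined up to cubes. This gives $o_3=3p+4$ classes.

If $NA=0$, put $U=\operatorname{Hom}(A,Z)$. As in Section 5.3, we need the orbits of $(B,\varphi_1,\varphi_2)$ under
$$(B,\varphi_i)\mapsto(c\det g\cdot gB,\ g\varphi_i),\qquad 0\ne B\in S^2U,\quad c\in k^{*3}.$$
The zero pair gives 3 orbits. Independent pairs give $3(p^2+p+1)$ orbits.

For a pair spanning $ke_1$, write $B=b_1e_1^2+b_2e_1e_2+b_3e_2^2$. The diagonal part of the stabilizer multiplies $b_i$ by $cd^i$, with $d\in k^*$. If $b_3\ne0$, complete the square to make $b_2=0$. There are then 3 orbits with $b_1=0$ and 6 with $b_1\ne0$. If $b_3=0$, there are two orbits, represented by $e_1e_2$ and $e_1^2$. So these pairs give $11(p+1)$ orbits.

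Each of the $\epsilon_3$ values of $\lambda$ therefore gives $3p^2+17p+21$ classes. Adding the first case gives the entry in Theorem 1.

### 7.2. Shape (2,0,1,1)

Here $f$ is trivial on $\Gamma_2$, and $|\Gamma_2|=|\Gamma_3|=p$. Choose generators $x,y$ of weights $\lambda,\lambda^{-1}$, with $[y,L']\subseteq Z$. Put
$$h=[x,y],\qquad w=[x,h],\qquad z=[x,w].$$
Their weights are $1,\lambda,\lambda^2$. The Jacobi identity gives $[y,w]=0$, so $Z=kz$. Write $[y,h]=\kappa z$.

By weights $px\in kw$, and $[x,px]=0$ then gives $px=0$. Hence $[x,py]=0$, so $py\in Z$. Both $\kappa$ and $py$ vanish unless $\lambda^3=1$.

**The case $\lambda\ne-1$.** Here $H=kh$ and $Nx=aw$. The free parameters are $a,\kappa,Y$, and the last two vanish unless $\lambda^3=1$. Rescaling multiplies them by $(\alpha\beta)^{-1}$, $\beta/\alpha^2$ and $\alpha^{-3}$. The changes $x\mapsto x+rw$ and $y\mapsto y+tz$ have no effect.

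If $\lambda^3\ne1$, there are 2 classes. If $\lambda^3=1$, there are $3o_3$ classes with $a\kappa=0$ and $3p^2$ with $a\kappa\ne0$.

**The case $\lambda=-1$.** Here $H=k(h+tz)$ for some $t$. Replacing $y$ by $y+tw$ makes $H=kh$. Write $Nx=by+aw$ and $Ny=cw$. Then $uh=h+cz$, so $c=0$.

The remaining changes are $x\mapsto\alpha x+ry+r'w$ and $y\mapsto\beta y$. They multiply $a,b$ by $(\alpha\beta)^{-1},\alpha/\beta$. There are three classes with $ab=0$ and two with $ab\ne0$.

The total for this shape is
$$2(p-3-\epsilon_3)+\epsilon_3(3p^2+9p+12)+5=2p-1+\epsilon_3(3p^2+9p+10).$$

## 8. Shape (2,0,1,0,1)

The Lazard correspondence does not apply to $G$ when $p=5$. We use a maximal subgroup instead, which treats all $p\ge5$ together. Put $\iota=1$ if $p=5$, and $\iota=0$ otherwise.

### 8.1. The groups

The first two paragraphs of Section 7.2 apply to the Lie ring of $G/Z$. They show that $\Gamma_4$ has order $p$ and weight $\lambda^2$. Since $n_4=0$, we get $\lambda=-1$.

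So this Lie ring is a five-dimensional $k$-algebra with a characteristic abelian ideal of codimension one. Moreover $s^2=1$, $s$ acts on $\Gamma_i$ by $(-1)^i$, and $H=C_G(s)$.

Let $K\le G$ be the preimage of that ideal. Then $K'\le Z$ and $G^p\le Z$. We regard $K$ as a Lie ring of class at most two. Call an element *odd* if $s$ inverts it. A *frame* is a pair of odd elements $x\in G\setminus K$ and $y\in K\setminus G'$.

Let $\xi$ be conjugation by $x$ on $K$. Since $(\xi-1)^5=0$, both $\Delta=\log\xi$ and the identity $\xi=e^\Delta$ involve only denominators prime to $p$. We have $[\Delta^iK,\Delta^lK]=0$ for $i+l\ge4$, so the usual formal calculation shows that $\Delta$ is a derivation. Also $p\Delta=0$ and $s\Delta=-\Delta s$.

Put $h=\Delta y$, $w=\Delta^2y$ and $g=\Delta^3y$. Then $H=\langle h,g\rangle$. Elements of $K$ of equal parity commute, because $K'\le Z$ is odd. Applying $\Delta$ to $[y,w]=0$ and $[h,g]=0$ shows that the structure is given by
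$$\begin{gathered}
\Delta g=\rho z,\qquad[y,h]=\kappa z,\qquad[y,g]=[w,h]=\eta z,\\
x^p=\pi z,\qquad py+\iota\Delta^4y=\pi'z,
\end{gathered}\tag{9}$$
with $(\rho,\eta)\ne(0,0)$.

Conversely, any such parameters define a Lie ring $K$ of order $p^5$ with a derivation $\Delta$. The automorphism $e^\Delta$ has order $p$ and fixes $z$. So the cyclic extension $G=\langle K,x\rangle$ exists. It has class five, admits $s$, and satisfies $H\cap Z(G)=1$.

For odd $v\in K$, put
$$\tilde v=v+\tfrac1{24}\Delta^2v,\qquad x\oplus v=x^{1/2}\,\tilde v\,x^{1/2}.$$
These are exactly the odd elements of $xK$.

**Lemma 4.**

1. *The derivation attached to $x\oplus v$ is $\Delta+\operatorname{ad}v$.*
2. *In the Lie ring of $G/Z$, we have $x\oplus v=x+v$.*
3. *If $[v,g]=0$, then $(x\oplus v)^p=x^p+pv+\iota\Delta^4v$.*

*Proof.* We use the congruence
$$(1+\Delta^2/24)e^{\Delta/2}\equiv 1+\Delta/2+\Delta^2/6+\Delta^3/24=:E\pmod{\Delta^4}.$$

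Since $[\Delta a,b]=-[a,\Delta b]$ in $K$, conjugation by $x\oplus v$ is
$$e^\Delta+(\operatorname{ad}\tilde v)e^{\Delta/2}=e^\Delta+(\operatorname{ad}v)E=e^{\Delta+\operatorname{ad}v}.$$
This proves the first statement.

Modulo $Z$, the element $x\oplus v$ is the group product $(Ev)\cdot x$. This equals $x+v$ by the Baker–Campbell–Hausdorff formula, since $K/Z$ is abelian. This proves the second statement.

Finally, $x\oplus v$ is conjugate to $\tilde vx$, and $p$-th powers are central. Hence
$$(x\oplus v)^p=x^p+\sum_{i=0}^{p-1}\xi^i\tilde v+\frac12\sum_{0\le i<l<p}[\tilde v,\xi^{l-i}\tilde v].$$
By hypothesis and parity, $[\tilde v,\xi^m\tilde v]=m[\tilde v,\Delta\tilde v]$. The last sum vanishes because $\sum(l-i)=(p^3-p)/6$. Also
$$\sum_{i=0}^{p-1}\xi^i=\sum_{i=0}^4\binom p{i+1}(\xi-1)^i=p+\iota\Delta^4.$$
This proves the third statement. ∎

### 8.2. The automorphisms

The automorphism $u$ commutes with $s$ and fixes $h,g,z$. Write
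$$u(x)=x\oplus v,\quad v=by+aw+\delta z,\qquad u(y)=y+cw+\delta'z,\qquad u(w)=w+c'z.$$
Evaluate the condition $u\Delta=(\Delta+\operatorname{ad}v)u$ on $y,h,w,g$. Then evaluate $u(x)^p=x^p$ using Lemma 4. The result is
$$c=0,\qquad c'=b\kappa+a\eta,\qquad b\eta=0,\qquad b\pi'=0.\tag{10}$$

Conversely, under (10), the map $u|_K$ is a central automorphism of $K$ compatible with the cyclic extension. It therefore extends to $G$. Thus (9) and (10) describe all the triples of this shape. Put $X=(\pi,\delta)$ and $Y=(\pi',\delta')$.

Any two frames are related by the following changes:

- **(F1)** $(x,y)\mapsto(x^\alpha,\beta y)$. This replaces $\Delta$ by $\alpha\Delta$.
- **(F2)** $y\mapsto y+tw+t'z$. This sends $h,w,g$ to $h+tg$, $w+t\rho z$, $g$. It sends $\kappa$ to $\kappa+2t\eta$.
- **(F3)** $x\mapsto x\oplus(ry+r'w+r''z)$. This fixes $h,g$, adds $(r\kappa+r'\eta)z$ to $w$, and sends $\rho$ to $\rho+r\eta$.

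In particular, whether $\eta$ vanishes is an invariant.

### 8.3. The case $\eta\ne0$

Here $b=0$. Take $z=[y,g]$, and use (F2) and (F3) to make $\kappa=\rho=0$. The remaining changes have $t=r=0$.

The subgroup $\langle x,w,g,z\rangle$ now has class two. In its Lie ring, $x\oplus v=x+v$ for $v\in\langle w,z\rangle$. Since $Nw=az$, we have
$$N(x+r'w)=a(w+r'z)+\delta z.$$
So the remaining changes (F2) and (F3) fix $a,X,Y$. The change (F1) multiplies them by
$$\gamma,\qquad\gamma^2,\qquad\gamma\alpha^{-2},\qquad\text{where }\gamma=(\alpha\beta)^{-1}.$$

The cases $a\ne0$, then $a=X=0$, then $a=0\ne X$, give
$$p^2o_2+o_1+2(p+1)\bigl(1+j(p+1)\bigr)=2p^3+5p^2+7p+6+\epsilon_4(p+1)^2\tag{11}$$
classes.

### 8.4. The case $\eta=0$

Take $z=\Delta g$. By Lemma 4, (F1) multiplies $b,a,\kappa,\pi,Y$ by
$$\alpha/\beta,\qquad(\alpha\beta)^{-1},\qquad\beta/\alpha^3,\qquad(\alpha^3\beta)^{-1},\qquad\alpha^{-4}.$$
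For $\pi'$ this uses $\alpha^4=1$ when $p=5$.

The change (F2) alters only $a,\delta',\delta$, as follows:
$$a\mapsto a-bt,\qquad\delta'\mapsto\delta'+tb\kappa,\qquad\delta\mapsto\delta-bt'-(a-bt)t.$$
The change (F3) sends $\pi$ to $\pi+r\pi'$, and fixes all other parameters except possibly $\delta$.

If $(a,b)\ne(0,0)$, then (F2) can alter $\delta$ arbitrarily while fixing everything else. So in that case $\delta$ plays no role. If $a=b=0$, then $m\mapsto u(m)m^{-1}$ is a homomorphism $G\to Z$. In that case $\delta$ scales like $\pi$ under (F1), and (F3) sends $X$ to $X+rY$.

The normal forms are therefore as follows.

| Normal form | Remaining scaling factors | Classes |
|---|---|---|
| $b=1$, $a=\delta=\pi'=0$ | $\alpha^{-2}$ on $\kappa$; $\alpha^{-4}$ on $\pi,\delta'$ | $2p^2+o_4$ |
| $b=\delta=0$, $a=1$, $\pi\pi'=0$ | $\alpha^{-2}$ on $\pi$; $\alpha^{-4}$ on $\kappa,Y$ | $2p^2+1+d_4(p^2+p+1)$ |
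| $a=b=\kappa=0$, $X\in k^2/kY$ | any scalar on $X$; $\alpha^{-4}$ on $Y$ | $o_1+2d_4(p+1)$ |
| $a=b=0$, $\kappa=1$, $X\in k^2/kY$ | $\alpha^{-6}$ on $X$; $\alpha^{-4}$ on $Y$ | $o_6+(p+1)(d_4+2p-2)$ |

Their sum is
$$8p^2+13p+15+\epsilon_3(2p+2)+\epsilon_4(p^2+5p+5).$$
Adding (11) gives the last entry of the table in Theorem 1. Summing the seven entries and Hou's affine count completes the proof of Theorem 1. ∎

## 9. Proof of Corollary 2

**Part 1.** Every element of $G$ has the form $af(a)^{-1}h$ with $h\in C_G(s)$. This follows by induction through $G/Z(G)$, using two facts: fixed points of $s$ lift from quotients, and $1-f$ is bijective on $[Z(G),s]$.

Consequently, if $H=C_G(s)$, right translation by the base point is surjective. By homogeneity the quandle is latin.

In the classification, $H\ne C_G(s)$ occurs exactly in these cases:

- shape $(3,1)$ with $\det(f|_W)=1$, giving $p(p-2)+(p-3)(p+1)+(2p+3)=2p^2-2p$ classes;
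- shape $(2,1,1)$ with $\lambda\mu=1$, giving $p^2+6p+3$ classes;
- shape $(2,1,1)$ with $\lambda^2\mu=1$, giving $p-3+\epsilon_3$ classes;
- shape $(2,0,1,1)$ with $\lambda=-1$, giving 5 classes.

In each case $f$ fixes some $a\notin H$. Then $aH*H=H*H$, so the quandle is not latin. The sum is $3p^2+5p+5+\epsilon_3$.

**Part 2.** By the Kikkawa–Robinson correspondence [SV, Theorem 3.1], Bruck loops of odd order correspond, up to isomorphism, to involutory latin quandles of the same order. These are the triples with $u=1$, $s|_A=-1$ and $H=C_G(s)$. Setting $N=0$ in the classification gives:

| Source | Classes |
|---|---|
| abelian groups | $5$ |
| Section 5.2, with $\ell=N$ and $t_1=t_3=0$ | $4+4$ |
| Section 5.3, with $\varphi_2=0$ | $r_0+r_1=5p+27+3\epsilon_3$ |
| Section 6, with $f=-1$ on $A$ and $S_2=a_2=0$ | $2+4+(p+1)$ |
| Section 8.3, with $a=\delta=\delta'=0$ | $4+d_4$ |
| Section 8.4, with $a=b=\delta=\delta'=0$ | $3+2d_4+d_6$ |

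The sum is $6p+62+5\epsilon_3+3\epsilon_4$.

**Part 3.** We have $|H|\le p^2$ except in Section 5.3 with $T$ invertible, where $|H|=p^3$. This occurs, for example, for $T=\operatorname{diag}(1,1,-2)$. These quandles are latin by Part 1. ∎

Part 3 sharpens the bound $p^8$ given in [BB] for latin quandles of order $p^4$. The formula in Part 2 does not extend to $p=3$: it would give 80, whereas [SV] finds 72.
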